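# Bounded or continuum: the number of expansions in a typical base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for almost every base $q$ there is an integer $N(q)$ such that every real number has either at most $N(q)$ or continuum many $q$-expansions. In particular, the set of bases in which some number has countably infinitely many expansions is Lebesgue null, which answers a question of Sidorov. We bound the local dimension of this set by the dimension of the univoque set, and show that the bound is attained at a sequence of bases. The same method shows that a self-similar set with integer digits has bounded coding multiplicity for almost every subcritical contraction ratio.

## 1. Introduction

Fix an integer $M\ge1$ and let $q\in(1,M+1)$. A *$q$-expansion* of $x$ is a sequence $(c_i)$ in $\{0,\dots,M\}$ with $x=\sum_{i\ge1}c_iq^{-i}$. For $m\in\{1,2,\dots\}\cup\{\aleph_0\}$, let $\mathcal U_q^m$ be the set of numbers with exactly $m$ expansions, and put
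$$\mathcal B_m=\{q:\mathcal U_q^m\neq\emptyset\},\qquad D(q)=\dim_H\mathcal U_q^1 .$$
The set $U_q$ of unique expansions is shift-invariant and increases with $q$. If $h(q)$ is its topological entropy, then $D(q)=h(q)/\log q$. The function $D$ is continuous and is less than $1$ on $(1,M+1)$ [KKL, AK].

### Previous results

The basic question is which multiplicities occur in a given base. The first three results below are for $M=1$.

* Erdős and Joó [EJ] showed that every $\mathcal B_m$, including $\mathcal B_{\aleph_0}$, is uncountable.
* Sidorov [Si] showed that $\mathcal B_2$ contains an interval and that the Tribonacci number lies in every $\mathcal B_m$. For transcendental $q$ below the Komornik–Loreti constant, where $D(q)=0$, he showed that a number with more than one expansion has continuum many. He asked whether $\mathcal B_{\aleph_0}$ contains an interval.
* Baker and Bender [BB] found intervals in $\mathcal B_m$ for every finite $m$.
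* Baker and Zou [BZ] proved that for almost every $q$ and all finite $m\ge2$, one has $\dim_H\mathcal U_q^m\le\max\{0,2D(q)-1\}$, and $\mathcal U_q^m=\emptyset$ if $D(q)<1/2$.

The last bound does not improve as $m$ grows. To our knowledge, no multiplicity had been excluded for typical bases with $D(q)>1/2$.

### New results

Call an expansion of $x$ *isolated* if some prefix of it is shared by no other expansion of $x$. Equivalently, one of its tails lies in $U_q$.

**Theorem A.** *Let $I\subset(1,M+1)$ be a compact interval and let $\max_I D<s<1$. There is an integer $N$ such that, for all $q\in I$ outside a set of Hausdorff dimension at most $s$, no real number has more than $N$ isolated $q$-expansions.*

The expansions of $x$ form a compact set. If it has finitely many isolated points, removing them leaves an empty or perfect set. This gives the following.

**Corollary.**

1. *For almost every $q$ there is $N(q)<\infty$ such that every real number has either at most $N(q)$ or $2^{\aleph_0}$ expansions.*
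2. *For each compact interval $I\subset(1,M+1)$, the set $\mathcal B_m\cap I$ is Lebesgue null for all large finite $m$.*
3. *$\dim_H(\mathcal B_{\aleph_0}\cap I)\le\max_ID<1$. Hence $\mathcal B_{\aleph_0}$ is null and contains no interval.*

By [BB], for $M=1$ the bound $N$ cannot be independent of $I$. The dimension bound is sharp in the following sense. For $k\ge3$, let $t_k>1$ solve $1=M(t^{-1}+\dots+t^{-k})$.

**Theorem B.** *Let $\mathcal B_*=\mathcal B_{\aleph_0}\cap\bigcap_{m\ge1}\mathcal B_m$. For all $k\ge3$ and $\delta>0$,*
$$\dim_H\big(\mathcal B_*\cap(t_k-\delta,t_k)\big)\ge D(t_k).$$
*Thus $\mathcal B_*$ and $\mathcal B_{\aleph_0}$ have local dimension exactly $D(t_k)$ at $t_k$. Both are null sets of Hausdorff dimension $1$.*

Theorem A comes from a statement about arbitrary subshifts. Identify a sequence $c$ with the series $c(z)=\sum_{n\ge0}c_nz^n$, and let $\sigma$ be the shift. Say that $c$ is *eventually in* $\Sigma$ if $\sigma^nc\in\Sigma$ for some $n$.

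**Theorem C.** *Let $\mathcal A\subset\mathbb Z$ be finite and let $\Sigma\subset\mathcal A^{\mathbb N}$ be a subshift of entropy $h$. Let $0<\rho<1$ and $h/\log(1/\rho)<s<1$. There is $N$ such that, for all $\lambda\in(0,\rho)$ outside a set of Hausdorff dimension at most $s$, the map $c\mapsto c(\lambda)$ is at most $N$-to-one on the sequences in $\mathcal A^{\mathbb N}$ that are eventually in $\Sigma$.*

In particular, for almost every $\lambda<1/|\mathcal A|$, the system $\{x\mapsto\lambda x+a\}_{a\in\mathcal A}$ has bounded coding multiplicity. The local dimension of the exceptional set is at most the similarity dimension. This complements a lower bound of Simon and Xiao [SX]. They show that in a transversal one-parameter family, near any parameter where strong separation fails, the parameters with an infinite coding fibre have dimension at least that of the attractor.

We also extend the Baker–Zou bound to every codimension. Their result follows from the case $r=1$ below.

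**Theorem D.** *For almost every $q$ and every $r\ge1$, the set of numbers having $r+1$ isolated expansions that are affinely independent over $\mathbb Q(z)$ has Hausdorff dimension at most $(r+1)D(q)-r$. It is empty if this quantity is negative.*

### Method

Transversality, the tool of [BZ], uses the single parameter to control a single equation, whereas $k+1$ expansions impose $k$ equations. We instead magnify a large set of solutions to obtain a stationary process, and show that each further independent equation costs entropy $\log q$ (Section 5).

This rests on a structure theorem for projections of ergodic processes (Sections 3 and 4). Section 3 adapts Hochman's entropy-growth method [H1, H2] to ergodic processes and to Jordan blocks, which arise from multiple zeros. For ergodic measures on the line, compare [JR]. Section 4 combines a chain of conditional measures in the style of Furstenberg [F] with a rationality criterion of Salem [Sa] and Cantor [C].

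Dependent equations are handled in Section 6 by a submodularity argument in the spirit of Hamidoune [Ha]. The examples in Section 7 use the "ladder" branching pattern of [Si].

## 2. Entropy at a given scale

We write $H$ for Shannon entropy and $h(X)$ for the entropy rate of a process.

Fix $\lambda\in(0,1)$ and put $\chi=\log(1/\lambda)$. Let $E$ be a finite-dimensional real vector space and $T$ a linear map of $E$ whose only complex eigenvalue is $\lambda$. Choose Euclidean coordinates in which $\|T\|<1$. The *level-$n$ cells* are the images under $T^n$ of the unit lattice cubes.

For a bounded random vector $Z$, or its law, let $H_n(Z)$ be the entropy of its level-$n$ cell. Let $\Delta_j^p(Z)$ be the conditional entropy of its level-$(j+p)$ cell given its level-$j$ cell. Constants $C$ and $O(1)$ depend only on $E$, $T$ and the process $X$ below.

We use the following standard facts and their conditional versions.

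* **(E1)** If $T^{-n}(Z-Z')$ ranges in a set of diameter $R$, then $H_n(Z)-H_n(Z')=O(\log(2+R))$.
* **(E2)** We have $\Delta_j^p=H_{j+p}-H_j+O(1)$ and $0\le\Delta_j^p\le Cp$. Moreover, $\Delta^p_j$ is concave in the law.
* **(E3)** If $Z$ ranges in a set of diameter $R$, then $\sum_{j<L}\Delta_j^p(Z)=pH_L(Z)+O(L)+O_{p,R}(1)$.
* **(E4)** $H_L(\nu*\alpha^{*m})-H_L(\nu)\le m\big(H_L(\nu*\alpha)-H_L(\nu)\big)+O_m(1)$.

The last is the Kaimanovich–Vershik inequality [KV], applied after rounding to the level-$L$ lattice.

Let $(X_n)_{n\in\mathbb Z}$ be a stationary process taking finitely many values in $E$. Put
$$Y=\sum_{i\ge0}T^iX_i,\qquad Y_n=\sum_{0\le i<n}T^iX_i,\qquad \omega_j=(X_{j+i})_{i<0}.$$
Let $\nu_\omega$ be the law of $Y$ given $\omega_0=\omega$, and write $\mathbb E_\omega,\mathbb P_\omega$ for the same conditioning.

The measure $\nu_\omega$ is a mixture of translates of the measures $T^j\nu_{\omega_j}$. So if $T^{-j}\alpha=\int\alpha_\theta\,d\theta$, where each $\alpha_\theta$ has support of diameter at most $10$, then concavity gives
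$$\Delta_j^p(\nu_\omega*\alpha)\ \ge\ \int\mathbb E_\omega H_p(\nu_{\omega_j}*\alpha_\theta)\,d\theta-C. \tag{2.1}$$

Taking $\alpha=\delta_0$ shows that $\mathbb EH_n(\nu_\omega)$ is superadditive up to a constant. The mutual information between $X_{[0,n)}$ and $\omega_0$ is $o(n)$. Hence the following limits exist and agree:
$$d(E):=\lim\frac{H_n(Y)}n=\lim\frac{H_n(Y_n)}n=\lim\frac{\mathbb EH_n(\nu_\omega)}n .$$
Clearly $d(E)\le h(X)$. For a $T$-invariant subspace $V$, define $d(E/V)$ using the image process. Since $\|T^{-n}\|=e^{\chi n+o(n)}$,
$$d(E/V)\le d(E)\le d(E/V)+\chi\dim V. \tag{2.2}$$
Call $E$ *unsaturated* if the second inequality is strict for every invariant $V\ne0$.

## 3. No entropy at finer exponential scales

In this section $X$ is ergodic, $E\neq0$ is unsaturated, and $d=d(E)$. Let $\tau$ be uniform on $[0,1]$, let $\ell_u$ be the law of $\tau u$, and put $F_p(\omega,u)=H_p(\nu_\omega*\ell_u)$.

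**Lemma 3.1.** *There is $\eta\in(0,1)$ with the following property. For every $\varepsilon>0$ and all large $p$, there is a set $\Gamma$ of pasts, of probability at least $1-\varepsilon$, on which*
$$F_p(\omega,0)\ge(d-\varepsilon)p\qquad\text{and}\qquad F_p(\omega,u)\ge(d+\eta)p\quad\text{for all unit vectors }u.$$

*Proof.* Put $u_j=T^{-j}u/|T^{-j}u|$, with $u_j=0$ if $u=0$. For a unit vector $u$, all but a proportion $\|T\|^j$ of the segment $T^{-j}[0,u]$ splits into unit segments. By (2.1) and (E3), for $|u|\in\{0,1\}$,
$$F_L(\omega,u)\ge\frac1p\sum_{j<L}\mathbb E_\omega F_p(\omega_j,u_j)-\frac{CL}p-O_p(1).$$
The mean ergodic theorem therefore gives the following principle.

$(*)$ Fix $p$, $K$, a bounded measurable function $g$, and a set $\mathcal S$ of such vectors. Suppose that each $u\in\mathcal S$ satisfies $F_p(\cdot,u_j)\ge g$ for all but $K$ values of $j$. Then for each $\varepsilon>0$, with probability tending to $1$ as $L\to\infty$,
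$$F_L(\omega,u)\ge L\big((\mathbb Eg-C)/p-\varepsilon\big)\quad\text{for all }u\in\mathcal S.$$

Taking $\mathcal S=\{0\}$ and $g=F_p(\cdot,0)$ with $p$ large proves the first assertion.

Next let $u$ be a unit eigenvector. Then
$$F_p(\omega,u)\ge H_p(\nu_\omega\bmod\mathbb Ru)+p\chi-O(1).$$
Since $E$ is unsaturated, $\liminf\mathbb EF_p(\cdot,u)/p>d$. For fixed $p$, all unit eigenvectors $u'$ near $u$ satisfy $u'_j=u'$ and $F_p(\cdot,u')\ge F_p(\cdot,u)-C$. Apply $(*)$ to finitely many such neighbourhoods covering the unit eigenvectors. We obtain $\eta\in(0,1)$ and events $\Gamma_L$, with probability tending to $1$, on which $F_L(\omega,u)\ge(d+3\eta)L$ for every unit eigenvector $u$.

Finally, put $g=(d+3\eta)p\mathbf 1_{\Gamma_p}-C$, with $p$ so large that $(\mathbb Eg-C)/p\ge d+2\eta$. By (E1) there is $\zeta>0$ such that $F_p(\cdot,u')\ge g$ whenever $u'$ is within $\zeta$ of a unit eigenvector.

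Write $T=\lambda e^{-B}$ with $B$ nilpotent, so that $\ker B$ is the eigenspace. For a unit vector $u$, the coordinates of $\varphi(t)=e^{tB}u$ are polynomials of degree less than $\dim E$, and $u_j=\varphi(j)/|\varphi(j)|$. If $t$ is at distance at least $R$ from the complex roots of all nonzero coordinates, then
$$|B\varphi(t)|=|\varphi'(t)|\le R^{-1}(\dim E)\,|\varphi(t)|.$$
Thus $u_j$ is within $\zeta$ of a unit eigenvector for all but $K$ values of $j$, with $K$ independent of $u$. Apply $(*)$ to the whole unit sphere. ∎

**Lemma 3.2.** *For every $c>0$ there is $c'>0$ such that the following holds for all large $L$. Let $(\omega,\alpha)$ be a random pair, where $\omega$ is distributed as the past of $X$ and $\alpha$ is a probability measure on the unit cube. If $\mathbb EH_L(\alpha)\ge cL$, then $\mathbb EH_L(\nu_\omega*\alpha)\ge(d+c')L$.*

*Proof.* **Active scales.** Given $\alpha$ and $j$, sample a level-$j$ cell according to $\alpha$, and then sample $Z,Z'$ independently from $\alpha$ conditioned on that cell. Call $j$ *active* if
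$$\mathbb P\big(|T^{-j-K}(Z-Z')|\ge1\big)\ge\theta.$$
If $j$ is not active, then $\Delta_j^K(\alpha)\le C+C\theta K$. Choose $K$ large and $\theta$ small in terms of $c$. By (E3), for large $L$ the expected number of active $j<L$ is at least $c_1L$, where $c_1=c_1(c)>0$.

**Claim.** For each $p$ there are $i,m$ such that, whenever $j\ge i$ is active, $T^{i-j}\alpha^{*m}$ is a mixture in which weight at least $1-1/p$ is carried by laws of vectors
$$x+\tau u+e,$$
with $x,u$ constant, $|u|=1$ and $|T^{-p}e|\le3$.

To prove this, take $m$ independent copies $(Z_k,Z_k')$ of the pair above, and independent fair bits $b_k$. The sum $\sum_k\big(Z'_k+b_k(Z_k-Z_k')\big)$ has law $\alpha^{*m}$. Put $w_k=T^{i-j}(Z_k-Z_k')$, and choose $i$ so large that always $|T^{-p}w_k|\le1$. With probability at least $\theta$ we have $|w_k|\ge a:=\|T^{-i-K}\|^{-1}$.

Fix a large integer $N$ and put $\zeta=(N\|T^{-p}\|)^{-1}$. If $m$ is large, then with probability at least $1-1/(2p)$ the pigeonhole principle gives $N$ of the $w_k$ within $\zeta$ of a single vector $w$ satisfying $|w|\ge a$ and $|T^{-p}w|\le1$. Condition on all the pairs and on the other bits. The rescaled sum becomes $x+Bw+e$, where $B$ is binomial $(N,\frac12)$ and $|T^{-p}e|\le1$.

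Put $n=\lceil1/|w|\rceil\le1+1/a$. The law of $B$ is within $O(N^{-1/2})$ in total variation of its translate by $1$. So, apart from mass $O(n/\sqrt N)$, it is a mixture of uniform laws on $n$ consecutive integers. Choose $N$ to make this mass at most $1/(2p)$. Finally, $\lfloor n\tau\rfloor w$ differs from $\tau w/|w|$ by a multiple of $w$ with coefficient at most $2$ in absolute value. This proves the claim.

**Conclusion.** Take $\varepsilon,p,\Gamma$ as in Lemma 3.1. By (2.1), (E1) and the claim, for every $j\ge0$,
$$\Delta_j^p(\nu_\omega*\alpha^{*m})\ge p\big(d-\varepsilon+\eta\mathbf 1_{\{j+i\text{ active}\}}\big)-Cp\,\mathbb P_\omega(\omega_j\notin\Gamma)-C .$$
Summing over $j<L$ and taking expectations gives
$$\mathbb EH_L(\nu_\omega*\alpha^{*m})\ge L(d+\eta c_1-C\varepsilon-C/p)-O_{p,m,i}(1).$$
For $\varepsilon$ small, $p$ large and then $L$ large, this is at least $L(d+\eta c_1/2)$. Since $\mathbb EH_L(\nu_\omega)=dL+o(L)$, (E4) gives the lemma with $c'=\eta c_1/(4m)$. ∎

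**Proposition 3.3.** *For every integer $R\ge2$, we have $H_{Rn}(Y_n)=dn+o(n)$.*

*Proof.* Otherwise there is $c>0$ such that $H_{Rn}(Y_n)-H_n(Y_n)\ge2c(R-1)n$ for infinitely many $n$. Fix a large $L$, and let $n\to\infty$ along these values.

For $n\le k<Rn$, let $\mathcal G_k$ be generated by $X_{[n,k)}$ and the level-$k$ cell of $Y_n$. Let $\alpha_k$ be the law of $T^{-k}Y_n$ given $\mathcal G_k$, translated into the unit cube. Then
$$\mathbb EH_L(\alpha_k)\ge\Delta_k^L\big(Y_n\mid X_{[n,Rn)}\big)-O(1).$$
The mutual information between $X_{[0,n)}$ and $X_{[n,Rn)}$ is $o(n)$. By telescoping, the average of $\mathbb EH_L(\alpha_k)$ over $k$ is therefore at least $2cL-O(1)-o(1)\ge cL$. By Lemma 3.2, the average of $\mathbb EH_L(\nu_{\omega_k}*\alpha_k)$ is at least $(d+c')L$.

By martingale convergence, the laws of $X_{[k,k+L)}$ given $X_{[n,k)}$ and given $\omega_k$ become close in mean total variation as $k-n\to\infty$. Both $Y_n$ and $\mathcal G_k$ are determined by $\omega_k$. Hence the joint law of $Y_n$ and $X_{[k,k+L)}$ given $\mathcal G_k$ is close, in mean total variation, to the product of the law of $Y_n$ given $\mathcal G_k$ and the law of $X_{[k,k+L)}$ given $\omega_k$.

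Given $\mathcal G_k$, the vector $T^{-k}Y$ ranges in a set of bounded diameter. It follows that
$$\Delta_k^L(Y)\ge H_{k+L}(Y\mid\mathcal G_k)-O(1)\ge\mathbb EH_L(\nu_{\omega_k}*\alpha_k)-O(1)-o(1)$$
as $k-n\to\infty$. The average of the left side over $k$ is $dL+O(1)+o(1)$. Thus $c'L\le O(1)$, which is false for large $L$. ∎

## 4. Fibres are rational

Let $\mathcal F_n(B,w,a)$ consist of those determinants of $w\times w$ matrices that are not divisible by $z^{a+1}$, where the entries are integer polynomials of degree less than $n$ with coefficients in $[-B,B]$. Call $\lambda\in(0,1)$ *good* if for all $B,w,a$ there is $C$ such that
$$|f(\lambda)|\ge e^{-Cn}\quad\text{for all large $n$ and all }f\in\mathcal F_n(B,w,a).$$
Good numbers are transcendental.

**Lemma 4.1.** *The numbers that are not good form a set of Hausdorff dimension $0$.*

*Proof.* Fix $B,w,a$ and $\rho<1$. The family $\bigcup_n\mathcal F_n$ is locally uniformly bounded in the unit disc. Its closure omits $0$, because each member has a nonzero integer coefficient of order at most $a$.

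By the theorems of Montel and Hurwitz, there are $k$ and $c>0$ with the following properties. Each member $f$ has at most $k$ zeros in $|z|\le(1+\rho)/2$, and for $x\in[0,\rho]$,
$$|f(x)|\ge c\min\{1,\operatorname{dist}(x,\text{these zeros})\}^k.$$
So $\{x\in[0,\rho]:|f(x)|<e^{-Cn}\}$ is covered by $k$ intervals of length $O(e^{-Cn/k})$.

Since $|\mathcal F_n|\le(2B+1)^{w^2n}$, the points lying in such a set for infinitely many $n$ form a set of dimension at most $kw^2\log(2B+1)/C$. Let $C\to\infty$, and take a countable union. ∎

Put $\mathbb K=\mathbb Q(z)$. The next lemma is a variant of the theorems of Salem [Sa] and Cantor [C].

**Lemma 4.2.** *Suppose that $u\in\mathbb Q((z))$ equals both $a/b$ and $f/g$, where $a,b\in\mathbb Z[[z]]$ and $f,g$ are bounded analytic functions on the unit disc. Then $u\in\mathbb K$.*

*Proof.* We may assume $u\ne0$. After removing powers of $z$, we may also assume that $a,b,f,g$ have nonzero constant terms.

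Let $S_n(f,g)$ be the determinant whose columns are the first $2n$ coefficients of $z^if$ and $z^ig$, for $0\le i<n$. Multiplying both series by a unit $\phi\in\mathbb C[[z]]$ multiplies $S_n$ by $\phi(0)^{2n}$.

Given $\varepsilon>0$, choose Taylor polynomials $f_1,g_1$ of degree at most $p$ with $\|g_1f-f_1g\|_{H^2}\le\varepsilon$. For $i<n-p$, replace the column $z^if$ by $z^i(g_1f-f_1g)$. This multiplies the determinant by $g(0)^{n-p}$. Hadamard's inequality gives
$$|g(0)|^{n-p}|S_n(f,g)|\le\varepsilon^{n-p}\max(\|f\|_{H^2},\|g\|_{H^2})^{n+p}.$$
Hence $|S_n(f,g)|^{1/n}\to0$, and so the integer $S_n(a,b)$ vanishes for large $n$. Therefore $S_n(u,1)=\pm\det(u_{1+i+j})_{0\le i,j<n}$ vanishes for all large $n$. By Kronecker's Hankel determinant criterion, $u$ is rational. ∎

Now let $\lambda$ be good, and put
$$J=\big(\mathbb R[z]/(z-\lambda)^m\big)^r,$$
with $T$ acting as multiplication by $z$. The invariant subspaces are the submodules. A real vector function $f$ analytic at $\lambda$ has a *jet* $[f]\in J$.

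For a $\mathbb K$-subspace $W\subset\mathbb K^r$, let $J_W$ be the submodule generated by its jets. Nonzero elements of $\mathbb K$ are analytic and nonzero at $\lambda$, so $GL_r(\mathbb K)$ acts on $J$. Moving $W$ to a coordinate subspace shows that $\dim J_W=m\dim W$, and that $J_W$ is the common kernel in $J$ of the $\mathbb K$-linear forms vanishing on $W$.

A process $X$ with values in a finite set $\Omega\subset\mathbb Z^r$ maps to $J$, and then $Y=\big[\sum_{n\ge0}X_nz^n\big]$.

**Theorem 4.3.** *Let $\lambda$ be good and $X$ ergodic. Let $V\subset J$ be a submodule with $J/V$ unsaturated. Then there is a $\mathbb K$-subspace $W$ such that*
$$J_W\subset V\qquad\text{and}\qquad d(J/J_W)=d(J/V).$$
*If $V=0$, then also $h(X)=d(J)$.*

*Proof.* **Step 1: reduction.** Put $d=d(J/V)$. Let $V_1\subset V$ be a minimal submodule with $d(J/V_1)=d$. We check that $J/V_1$ is unsaturated.

Suppose that $V'\supsetneq V_1$ and $d=d(J/V')+\chi\dim(V'/V_1)$. Then $d(J/V')<d$, so $V'\not\subset V$. But also
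$$d\ge d\big(J/(V+V')\big)+\chi\dim\big((V+V')/V\big),$$
which contradicts the hypothesis on $J/V$. We may therefore assume $V=V_1$, and we shall prove that $V=J_W$ for some $W$.

**Step 2: a chain of conditional measures.** By Proposition 3.3, which holds trivially for the zero space, there are integers $R_n\to\infty$ such that the level-$R_nn$ cell $\xi_n$ of $Y_n\bmod V$ satisfies $H(\xi_n)=dn+o(n)$.

Choose $t$ uniformly in $[0,n)$. The law of $(X_{t+i})_{i\ge0}$ given $\xi_n$ and $X_{[0,t)}$ is a random probability measure on $\Omega^{\mathbb N}$. Let $\Theta_n$ be its distribution. Pass to a subsequence along which $\Theta_n\to\Theta$ weakly.

For a measure $\kappa$ on $\Omega^{\mathbb N}$, let $\kappa^a$ be the measure obtained by conditioning on first symbol $a$ and shifting. Consider the Markov chain that moves from $\kappa$ to $\kappa^a$ with probability $\kappa[a]$. Its transition operator preserves continuous functions and changes $\Theta_n$ by $O(1/n)$ in total variation. Hence $\Theta$ is stationary.

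Sample $\kappa$ from $\Theta$ and then $x$ from $\kappa$. The sequence $x$ has the law of $(X_i)_{i\ge0}$. By the chain rule, $H(x_0\mid\kappa)=\lim\frac1nH(X_{[0,n)}\mid\xi_n)=h(X)-d$. By stationarity,
$$H(x_{[0,\ell)}\mid\kappa)=\ell\,(h(X)-d)\quad\text{for all }\ell. \tag{4.1}$$

Let $\mathcal R\subset\mathbb Z[[z]]^r$ be the set of differences $x-x'$ with $x,x'\in\operatorname{supp}\kappa$ and $\kappa\in\operatorname{supp}\Theta$. Fix $f\in\mathcal R$ and $a\ge0$. For all large $n$ in our subsequence, there is a polynomial vector $f^{(n)}$ of degree less than $n$, with coefficients in $\Omega-\Omega$, such that
$$f^{(n)}\equiv f\pmod{z^{a+1}},\qquad\operatorname{dist}([f^{(n)}],V)\le C\|T\|^{(R_n-1)n}. \tag{4.2}$$
Indeed, giving positive mass to two specified cylinders is an open condition on $\kappa$. So for some $t<n-a$ there are two words of length $n$ that have the same $\xi_n$, agree before time $t$, and continue with the first $a+1$ symbols of $x$ and $x'$ respectively. Divide their difference by $z^t$.

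**Step 3: the jets of $\mathcal R$ generate $V$.** Let $V_0$ be the submodule they generate. Letting $n\to\infty$ and then $a\to\infty$ in (4.2) gives $V_0\subset V$.

The measure $\kappa$ determines $[x]\bmod V_0$. The block $x_{[0,\ell)}$ determines the level-$\ell$ cell of this vector up to boundedly many choices. By (4.1),
$$H_\ell(Y\bmod V_0)\le H(x_{[0,\ell)})-H(x_{[0,\ell)}\mid\kappa)+O(1)=d\ell+o(\ell).$$
Thus $d(J/V_0)\le d$, and minimality gives $V_0=V$.

**Step 4: rationality.** Let $\widehat W$ be the $\mathbb R((z))$-span of $\mathcal R$. Any subspace of $\mathbb R((z))^r$ meets $\mathbb R[[z]]^r$ in a set defined by linear equations, each involving finitely many coefficients. That set is therefore closed under coefficientwise limits and averages.

Let $\bar\kappa\in\mathbb R[[z]]^r$ be the mean of $\kappa$. For $\kappa[a]>0$, define the *increment*
$$g(\kappa,a)=\int x\,d\kappa(x\mid x_0=a)-\bar\kappa .$$
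For $\kappa\in\operatorname{supp}\Theta$, it is an average of elements of $\mathcal R$, so it lies in $\widehat W$. Along the stationary chain $(\kappa_t,x_t)$ we have
$$x-\bar\kappa_0=\sum_{t\ge0}z^tg(\kappa_t,x_t). \tag{4.3}$$
In each coefficient, the summands are martingale differences. Orthogonality and stationarity give
$$\sum_{j\le n}\mathbb E|g(\kappa_0,x_0)_j|^2=\mathbb E|x_n-(\bar\kappa_0)_n|^2=O(1).$$
So almost every increment belongs to the Hardy space $(H^2)^r$.

Let $W'\subset\widehat W$ be the span of the increments that lie in $(H^2)^r$ and have $\kappa\in\operatorname{supp}\Theta$. By (4.3), almost every $\kappa$ is supported on a coset of $W'$. This is a closed condition on $\kappa$, so it holds throughout $\operatorname{supp}\Theta$. Hence $W'=\widehat W$.

Thus $\widehat W$ has one basis in $\mathbb Z[[z]]^r$ and another in $(H^2)^r$. The entries of its reduced echelon basis are ratios of minors of either basis. Every $H^2$ function is a quotient of bounded analytic functions, so Lemma 4.2 shows that these entries lie in $\mathbb K$. Hence $\widehat W$ is spanned by a $\mathbb K$-subspace $W\subset\mathbb K^r$. Every linear form vanishing on $W$ annihilates $\mathcal R$, so Step 3 gives $V\subset J_W$.

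**Step 5: counting dimensions.** Put $w=\dim W$. If $w=0$, then $V=J_W=0$. Otherwise choose $f_1,\dots,f_w\in\mathcal R$ having a nonzero $w\times w$ minor, and choose $a$ so that this minor is not divisible by $z^{a+1}$. The corresponding minor of the $f_j^{(n)}$ belongs to $\mathcal F_n(B,w,a)$ for a fixed $B$. Since $\lambda$ is good, its absolute value at $\lambda$ is at least $e^{-Cn}$.

Consider the linear map
$$\Phi_n:\big(\mathbb R[z]/(z-\lambda)^m\big)^w\to J,\qquad(p_j)\mapsto\sum_jp_j[f_j^{(n)}].$$
It has bounded norm. After projection to the coordinates of the chosen minor, its real determinant is the $m$th power of the value of that minor at $\lambda$. So its smallest singular value is at least $e^{-C'n}$.

By (4.2), the composition of $\Phi_n$ with $J\to J/V$ has superexponentially small norm. For large $n$, the image of $\Phi_n$ therefore meets $V^\perp$ trivially. Hence $\dim V\ge mw=\dim J_W$, and $V=J_W$.

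Finally, if $V=0$ then $W=0$. Every $\kappa\in\operatorname{supp}\Theta$ is then a point mass, and (4.1) gives $h(X)=d$. ∎

## 5. From sets of solutions to processes

Fix $\mathcal A,\Sigma,h,\rho$ with $h<\log(1/\rho)$. A *solution* is a pair $(\lambda,c)$, where $\lambda\in(0,\rho)$ is good and $c=(c^0,\dots,c^k)$ consists of at least two distinct sequences in $\mathcal A^{\mathbb N}$, each eventually in $\Sigma$, with
$$c^0(\lambda)=\dots=c^k(\lambda).$$
Put $F_i=c^i-c^0$. The $\mathbb Q[z,z^{-1}]$-module $\mathcal M$ generated by the $F_i$ is free. Its rank $r\ge1$ is the *rank* of the family $c$. A family with one member has rank $0$.

Filter $\mathcal M$ by order of vanishing at $\lambda$. Since $\lambda$ is transcendental, the quotients are torsion-free, hence free. So $\mathcal M$ has a basis $G_1,\dots,G_r$, vanishing at $\lambda$ to orders $m_j\ge1$, such that
$$\operatorname{ord}_\lambda\sum_ja_jG_j=\min\{m_j:a_j\ne0\}\qquad\text{for all }a\in\mathbb K^r\setminus\{0\}. \tag{5.1}$$
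After multiplying by units, we have $G=PF$ and $F=QG$, where $P$ is a matrix over $\mathbb Z[z]$ and $Q$ is a matrix over $\mathbb Q[z,z^{-1}]$.

A *type* consists of the data $k,P,Q,(m_j)$, together with an integer $n_0$ such that all $\sigma^{n_0}c^i$ lie in $\Sigma$. There are countably many types, and the solutions of a given type form a Borel set.

Let $z$ act on two-sided sequences by $(zX)_n=X_{n-1}$. A *model* of a type is an ergodic stationary process $A=(A^0,\dots,A^k)$ such that:

* every word occurring in each $A^i$ is a word of $\Sigma$;
* the process $X:=P(A^i-A^0)_{1\le i\le k}$ satisfies $QX=(A^i-A^0)_{1\le i\le k}$.

**Proposition 5.1.** *Let $b>h$, and let $\mu$ be a probability measure on the solutions of one type. Let $\pi$ be one of the maps*
$$\text{(i) }\ (\lambda,c)\mapsto\lambda,\qquad\text{(ii) }\ (\lambda,c)\mapsto(\lambda,c^0(\lambda)).$$
*Suppose that $\pi\mu$ gives mass $O(e^{-bn})$ to every ball of radius $\rho^n$. Then the type has a model for which $h(X)$ in case (i), or $h(A)$ in case (ii), is at least*
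$$b+(r-1)\log(1/\rho).$$

*Proof.* Fix a solution $(\lambda,c_*)$ of this type in the support of $\mu$, with basis $G_*$. Form $J$ at $\lambda$ with $m=\max m_j$. Let $J_0$ be the submodule of vectors whose $j$th coordinate is divisible by $(z-\lambda)^{m_j}$ for every $j$. Put
$$v=[dG_*/dz],\qquad J_1=J_0+\mathbb Rv.$$
Then $J_1$ is a submodule, $\dim(J_1/J_0)=1$, and $\dim(J/J_1)=\sum m_j-1\ge r-1$.

**Step 1: solutions with a common prefix.** Let $\eta>0$. We claim that the following holds in a small enough neighbourhood $\mathcal O$ of $(\lambda,c_*)$, for all large $t$. If two solutions of our type in $\mathcal O$ have parameters $x,y$ and bases $G\equiv\widetilde G\pmod{z^t}$, then
$$|x-y|=O(\rho^t),\qquad\operatorname{dist}\big([\sigma^t\widetilde G]-[\sigma^tG],\,J_1\big)\le\eta. \tag{5.2}$$

Write $\widetilde G_j=(z-y)^{m_j}g_j$ and $\varepsilon=y-x$. As $\mathcal O$ shrinks, $g_j$ converges uniformly near $\lambda$ to the corresponding function $g_{*j}$ for the base solution, and $g_{*j}(\lambda)\ne0$. Modulo $(z-x)^{m_j}$, we have $G_j\equiv0$ and
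$$\widetilde G_j\equiv-m_j\varepsilon g_j(x)(z-x)^{m_j-1}+O(\varepsilon^2).$$
Since $\widetilde G-G=O(\rho^t)$ on $|z|\le\rho$, Cauchy's estimates give $\varepsilon=O(\rho^t)$.

The series $f=\sigma^t\widetilde G-\sigma^tG=z^{-t}(\widetilde G-G)$ therefore satisfies
$$f_j\equiv-x^{-t}\varepsilon\Big(m_jg_j(x)(z-x)^{m_j-1}+O(t^m\rho^t)\Big)\pmod{(z-x)^{m_j}}.$$
The coefficients of $f$ are uniformly bounded. Hence $x^{-t}\varepsilon=O(1)$ for large $t$, and the first $m$ Taylor coefficients of $f$ at $x$ and at $\lambda$ differ by $O(|x-\lambda|)$. Since
$$v\equiv\big(m_jg_{*j}(\lambda)(z-\lambda)^{m_j-1}\big)_j\pmod{J_0},$$
the claim follows.

**Step 2: the limiting process.** Sample a solution from $\mu$ conditioned on $\mathcal O$. Let $Z$ be the coefficient sequence of $G$ in case (i), and of $(c,G)$ in case (ii). By (5.2), the prefix $Z_{[0,t)}$ determines the value of $\pi$ up to $O(\rho^t)$. So
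$$H(Z_{[0,t)})\ge bt-O_{\mathcal O}(1).$$

Fix $\ell$. Let $\xi$ be the level-$\ell$ cell in $J/J_1$ of the jet of the first $\ell$ terms of $\sigma^tG$. It is a function of $Z_{[t,t+\ell)}$. For small $\mathcal O$ and large $t$, (5.2) gives $H(\xi\mid Z_{[0,t)})\le C$, with $C$ independent of $\ell$. Hence
$$H(Z_{[t,t+\ell)}\mid\xi)\ge H(Z_{[t,t+\ell)}\mid Z_{[0,t)})-C .$$
The average of the right side over $t<n$ is at least $b\ell-C-o(1)$.

Average the laws of $\sigma^tc$ over $t<n$. Take a weak subsequential limit as $n\to\infty$, and then another as $\mathcal O$ shrinks to the base solution. The two-sided extension of the limit is a stationary process $A$ with all the properties of a model except possibly ergodicity.

Now let $Z$ denote $X$ in case (i) and $(A,X)$ in case (ii). Concavity and continuity of conditional entropy give $H(Z_{[0,\ell)}\mid\xi)\ge b\ell-C$ for every $\ell$. Conditioning on the ergodic component changes the left side by $o(\ell)$. So some ergodic component is a model satisfying
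$$h(Z)-d(J/J_1)\ge b. \tag{5.3}$$
We work with this model from now on.

**Step 3: the direction $v$ carries entropy.** Put $y^i=\sum_{n\ge0}A^i_n\lambda^n$. We have $h(A^i)\le h<\chi$, so the space $\mathbb R$ is unsaturated for the process $A^i$. Theorem 4.3, with $r=m=1$ and $V=0$, shows that $A^i_{[0,n)}$ has conditional entropy $o(n)$ given the level-$n$ cell of $y^i$. Thus
$$H(A_{[0,n)})\le H_n(y^0)+H_n\big((y^i-y^0)_i\big)+o(n).$$
Up to a term taking finitely many values, $(y^i-y^0)_i$ equals $Q(\lambda)\sum_{n\ge0}X_n\lambda^n$. The last sum is the image of $Y$ in the quotient $J/(z-\lambda)J$ of $J/J_0$. Therefore
$$h(Z)\le h(A)\le h+d(J/J_0).$$
Since $b>h$, comparison with (5.3) gives
$$d(J/J_0)>d(J/J_1). \tag{5.4}$$

**Step 4: full saturation.** Choose a maximal submodule $V\supset J_1$ such that
$$d(J/J_1)=d(J/V)+\chi\dim(V/J_1).$$
Then $J/V$ is unsaturated. Take $W$ from Theorem 4.3 and put $V'=J_W+J_0$. Since $J_W\subset V'\subset V$, we have $d(J/V')=d(J/V)$. By (2.2) and (5.4),
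$$d(J/V)+\chi\dim(V'/J_0)\ \ge\ d(J/J_0)\ >\ d(J/V)+\chi\big(\dim(V/J_0)-1\big).$$
Hence $V'=V$, and so $v\in J_W+J_0$.

Suppose that a nonzero linear form $a\in\mathbb K^r$ vanishes on $W$. Put $e=\min\{m_j:a_j\ne0\}$. Then $a\cdot v$ is divisible by $(z-\lambda)^e$. Its coefficient of $(z-\lambda)^{e-1}$ gives
$$\sum_{j:\,m_j=e}a_j(\lambda)g_{*j}(\lambda)=0.$$
This says that $\operatorname{ord}_\lambda(a\cdot G_*)>e$, contrary to (5.1).

Thus $W=\mathbb K^r$ and $V=J$. Consequently $d(J/J_1)=\chi\dim(J/J_1)\ge(r-1)\log(1/\rho)$, and (5.3) finishes the proof. ∎

## 6. Bounded multiplicity

A family of small rank may still have many members. The next proposition controls this.

**Proposition 6.1.** *Let $b>h$. There are integers $r_0,N_1$, depending only on $\mathcal A,\Sigma,b$, with the following property. If a type of rank $r$ has a model with $h(X)\ge rb$, then $r\le r_0$, and every family of that type can be partitioned into at most $N_1$ subfamilies of rank less than $r$.*

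*Proof.* For $f=\sum f_jG_j\in\mathcal M$, let $X^f$ be the scalar process obtained by applying the Laurent polynomials $f_j$ to the coordinates of $X$ and adding. Thus $X^{F_i}=A^i-A^0$. For a submodule $\mathcal N$, let $h(\mathcal N)$ be the joint entropy rate of these processes over a finite generating set.

If $p\ne0$ is a polynomial, then a block of $X^f$ is determined by the corresponding block of $X^{pf}$ and boundedly many further symbols. So nested submodules of equal rank have equal entropy. Choosing $r$ independent $F_i$, we get
$$rb\le h(\mathcal M)\le(r+1)h.$$
Hence $r\le r_0:=\lfloor h/(b-h)\rfloor$.

**An entropy inequality.** Fix $\gamma\in(h,b)$. Choose $\mathcal N_0$ of maximal rank among the submodules satisfying $h(\mathcal N)\le\gamma\operatorname{rank}\mathcal N$. Its rank is less than $r$. Enlarging it without changing its rank, we may assume that $\overline{\mathcal M}=\mathcal M/\mathcal N_0$ is free.

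Let $\mathcal G$ be the shift-invariant $\sigma$-algebra generated by the processes $X^f$ with $f\in\mathcal N_0$. For a finite-dimensional $\mathbb Q$-subspace $S\subset\overline{\mathcal M}$, the quantity
$$H(S)=H\big((X_0^f)_{f\in S}\mid\mathcal G\big)$$
is well defined. It is submodular, and $H(zS)=H(S)$. We claim that
$$H(S)\ge\gamma\dim_{\mathbb Q}S. \tag{6.1}$$

Put $\psi(S)=H(S)-\gamma\dim S$, which is also submodular. Suppose that $S$ has minimal dimension subject to $\psi(S)<0$. Let $S_n=S+zS+\dots+z^{n-1}S$.

We cannot have $z^nS\subset S_n$, because a free module has no nonzero finite-dimensional subspace invariant under $z$. So $S_n\cap z^nS$ has smaller dimension than $S$, and $\psi(S_n\cap z^nS)\ge0$. Submodularity gives $\psi(S_{n+1})\le\psi(S_n)+\psi(S)$. Hence $\psi(S_n)\to-\infty$.

On the other hand, let $a\ge1$ be the rank of the module generated by $S$, and let $\mathcal N$ be its preimage in $\mathcal M$. Then $\dim S_n\le na+O(1)$. By the addition formula for conditional entropy rates and the choice of $\mathcal N_0$,
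$$H(S_n)\ge n\big(h(\mathcal N)-h(\mathcal N_0)\big)\ge n\gamma a.$$
So $\psi(S_n)$ is bounded below. This contradiction proves (6.1).

**The partition.** Choose $L$ so that the set $\Sigma_L$ of words of length $L$ in $\Sigma$ satisfies $\log|\Sigma_L|<\gamma L$. Let $I\subset\{1,\dots,k\}$ be maximal such that the elements $z^nF_j$, for $j\in I$ and $0\le n<L$, are $\mathbb Q$-independent in $\overline{\mathcal M}$. By (6.1),
$$\gamma L|I|\le(|I|+1)\log|\Sigma_L|.$$
So $|I|$ is bounded in terms of $\Sigma$ and $b$.

For each $i\in\{0,\dots,k\}$, append $F_i,zF_i,\dots,z^{L-1}F_i$ to this independent list. Let $\mathrm{Rel}_i\subset\mathbb Q^{(|I|+1)L}$ be the space of linear relations of the enlarged list in $\overline{\mathcal M}$. By maximality, it contains a relation that involves the appended elements.

Let $\widetilde A$ be a copy of $A$ that is conditionally independent of $A$ given $\mathcal G$, and let $\widetilde X$ be the corresponding process. By (6.1), an element $f\in\mathcal M$ vanishes in $\overline{\mathcal M}$ if and only if $X_0^f=\widetilde X_0^f$ almost surely. Thus $\mathrm{Rel}_i$ is the annihilator of the support of a random integer vector whose entries are bounded by $2\operatorname{diam}\mathcal A$. There are at most $N_1$ such annihilators, with $N_1$ depending only on $\mathcal A,\Sigma,b$.

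Partition the indices according to $\mathrm{Rel}_i$. If $\mathrm{Rel}_i=\mathrm{Rel}_{i'}$, subtracting a common relation gives $p(F_i-F_{i'})=0$ in $\overline{\mathcal M}$ for some polynomial $p\ne0$. So $c^i-c^{i'}\in\mathcal N_0$, and each class has rank less than $r$. ∎

**Proof of Theorem C.** Put $b=s\log(1/\rho)>h$. The parameters of the solutions of a given type form an analytic set. Suppose that its dimension exceeds $s$. By Frostman's lemma [BP], it carries a probability measure giving mass $O(\delta^s)$ to balls of radius $\delta$. By measurable selection, this measure lifts to the solutions. Proposition 5.1(i) then gives a model with
$$h(X)\ge b+(r-1)\log(1/\rho)\ge rb.$$

Discard the parameters that are not good, and the parameters of all solutions whose type has no such model. By Lemma 4.1 and countability, the discarded set has dimension at most $s$.

For each remaining $\lambda$, Proposition 6.1 applies to every solution with that parameter. By induction on the rank, a family of rank $r$ with a common value at $\lambda$ has at most $N_1^r$ members. Take $N=N_1^{r_0}$. ∎

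**Proof of Theorem A.** By continuity of $D$, we can cover $I$ by finitely many intervals $(q_1,q_2)$ with $h(q_2)<s\log q_1$. For $q$ in such an interval, every isolated expansion is eventually in the subshift $\Sigma=\overline{U_{q_2}}$. Apply Theorem C with $\lambda=1/q$ and $\rho=1/q_1$. ∎

**Proof of Theorem D.** Take $(q_1,q_2)$, $\Sigma$ and $\rho$ as in the last proof, with $\delta:=h(q_2)/\log q_1<1$. Let $\Pi\subset\mathbb R^2$ be the set of points $(\lambda,c^0(\lambda))$ arising from solutions with $r+1$ members and rank $r$.

Suppose that $\dim_H\Pi>s>\delta$. Then the part of $\Pi$ coming from some single type has dimension greater than $s$. Frostman's lemma and Proposition 5.1(ii) give a model with
$$(s+r-1)\log q_1\le h(A)\le(r+1)h(q_2).$$
Hence $\dim_H\Pi\le\max\{\delta,(r+1)\delta-r+1\}$.

If $(r+1)\delta-r<0$, this bound is less than $1$, so almost every vertical slice of $\Pi$ is empty. Otherwise, Marstrand's slicing theorem [BP] shows that almost every vertical slice has dimension at most $(r+1)\delta-r$. Use all such intervals with rational endpoints, and the continuity of $D$. ∎

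## 7. Proof of Theorem B

Write $\pi_q(c)=\sum_{i\ge1}c_iq^{-i}$ and $\bar c=(M-c_i)_i$. Let $\alpha(q)$ be the quasi-greedy expansion of $1$. We use the following standard facts [BK], in which sequences are ordered lexicographically.

* The map $q\mapsto\alpha(q)$ is an increasing bijection from $(1,M+1]$ onto the sequences $\alpha$ that have infinitely many nonzero terms and satisfy $\sigma^n\alpha\le\alpha$ for all $n$. Moreover, $\pi_q(\sigma^n\alpha(q))\le1$.
* A sequence $c$ lies in $U_q$ if and only if $\sigma^nc<\alpha(q)$ whenever $c_n<M$, and $\sigma^n\bar c<\alpha(q)$ whenever $c_n>0$.

Put $\beta=M^{k-1}(M-1)$, so that $\alpha(t_k)=\beta^\infty$. Let $h_k$ be the entropy of the subshift that forbids $0^k$ and $M^k$. A unique expansion in base $t_k$ contains neither word after its initial run of equal digits. So $D(t_k)\le h_k/\log t_k$.

**The bases.** Let $e$ be a large even integer and put $p=ke/2+3$. Let $\mathcal W$ be the set of words of length $p-8$ that avoid $0^k$ and $M^k$, and begin and end with $M$. Every word avoiding $0^k$ and $M^k$ can be extended by two letters on each side to such a word with $M$ at both ends. Hence $\log|\mathcal W|/p\to h_k$ as $e\to\infty$.

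Let $u$ be the eight-letter word $0M0M00M0$, and consider the sequences
$$\alpha=\beta^e\,u\,w_1\,u\,w_2\cdots,\qquad w_j\in\mathcal W .$$
The sixth letters of the copies of $u$ are zeros at positions $2p,3p,4p,\dots$. Let $\alpha'$ be obtained from $\alpha$ by changing any set of these zeros to ones. Then $\alpha'$ avoids $0^k$ and $M^k$.

For $n\ge1$, the first $ke$ letters of $\sigma^n\alpha'$ form neither $\beta^e$ nor its reflection:

* If $n\ge4$, this window contains $0M0M$, which occurs in neither $\beta^\infty$ nor its reflection.
* If $n\le3$, it contains both $(M-1)0$, which does not occur in $\beta^\infty$, and $MM$, which does not occur in the reflection.

The word $\beta^e$ is the largest word of its length that avoids $M^k$. Therefore
$$\sigma^n\alpha'<\alpha\quad\text{and}\quad\sigma^n\overline{\alpha'}<\alpha\qquad\text{for all }n\ge1.$$
Thus $\alpha=\alpha(q)$ for some $q<t_k$, and every $\alpha'$ lies in $U_q$. These bases tend uniformly to $t_k$ as $e\to\infty$.

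**They lie in $\mathcal B_*$.** For $0\le j\le\infty$, put $x_j=\sum_{i=1}^jq^{-2pi}$. For $j\ge1$, with $\infty-1=\infty$, we have
$$x_j=q^{-2p}(1+x_{j-1}),\qquad 1+x_{j-1}<\min\{q,2\}.$$
So every expansion of $x_j$ begins with $0^{2p-1}$ and continues with $1$ or $0$.

The digit $1$ leaves the remainder $x_{j-1}$. The digit $0$ leaves $1+x_{j-1}$, which is the value of one of the sequences $\alpha'$ and so has a unique expansion. By induction, $x_j$ has exactly $j+1$ expansions when $j$ is finite. The expansions of $x_\infty$ are $(0^{2p-1}1)^\infty$ and one further expansion for each place of leaving this periodic sequence. So $x_\infty$ has exactly $\aleph_0$ expansions, and $q\in\mathcal B_*$.

**Their dimension.** Let $q<\tilde q$ be two of these bases, whose sequences $\alpha<\tilde\alpha$ first differ at position $\ell$. Since $\tilde\alpha$ avoids $0^k$,
$$C(\tilde q-q)\ge\pi_q(\tilde\alpha)-\pi_{\tilde q}(\tilde\alpha)=\pi_q(\tilde\alpha)-\pi_q(\alpha)\ge q^{-\ell}\big(1-\pi_q(\sigma^\ell\alpha)+\pi_q(\sigma^\ell\tilde\alpha)\big)\ge t_k^{-\ell-k}.$$
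Choose the $w_j$ independently and uniformly from $\mathcal W$. The mass distribution principle shows that the resulting set of bases has dimension at least $\log|\mathcal W|/(p\log t_k)$. Letting $e\to\infty$ gives
$$\dim_H\big(\mathcal B_*\cap(t_k-\delta,t_k)\big)\ge h_k/\log t_k\ge D(t_k).$$
Finally, $h_k/\log t_k\to1$ as $k\to\infty$. The remaining assertions follow from the Corollary and the continuity of $D$. ∎

**Remark.** Our bound $N$ is not intended to be sharp. By Theorem D, in almost every base a number has at most $1/(1-D(q))$ affinely independent isolated expansions. We do not know whether this bound holds without the independence assumption.
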